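# Stanley's h-vector conjecture for matroids of Cohen–Macaulay type at most thirteen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $h$-vector of a matroid of Cohen–Macaulay type at most $13$ is a pure $O$-sequence. The previous bound was $5$. We also prove this for all series extensions of matroids of rank at most three, and for rapidly growing series extensions of arbitrary matroids. No computer calculation is used.

## 1. Introduction

A *pure $O$-sequence* is the degree sequence of a finite order ideal of monomials whose maximal elements all have the same degree. Stanley [St] conjectured that the $h$-vector of the independence complex of every matroid is a pure $O$-sequence.

Coloops do not affect the $h$-vector, so let $M$ be a coloop-free matroid of rank $r$, with $h$-vector $(h_0,\dots,h_r)$. The last entry $h_r$ is the Cohen–Macaulay type of its Stanley–Reisner ring. Let $d$ be the corank of $M$. Let $p$ be its number of series classes, that is, the number of parallel classes of $M^*$.

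**Previous results.** Constantinescu and Varbaro [CV] proved the conjecture when $h_r\le3$ and when $p\le d+1$. Constantinescu, Kahle and Varbaro [CKV] improved these bounds to $h_r\le5$ and $p\le d+2$. To my knowledge these are the best known bounds. In particular, $h_r\le 5$ is the bound listed in Oh's account of September 2026 [Oh2]. Other known cases include:

- rank at most four [HSZ, KS];
- corank two, or at most nine elements [DKK];
- cographic [Me], cotransversal [Oh1] and paving matroids [MNRV];
- truncations [CKV].

**New results.**

**Theorem A.** *If $h_r\le13$, then the $h$-vector of $M$ is a pure $O$-sequence.*

**Theorem B.** *If $p\le d+3$, then the $h$-vector of $M$ is a pure $O$-sequence. Equivalently, the conjecture holds for every iterated series extension of a matroid of rank at most three.*

**Theorem C.** *Take any matroid on $\{1,\dots,p\}$ and positive integers with $a_i\ge a_1+\dots+a_{i-1}$ for all $i$. Replace each element $i$ by $a_i$ elements in series. The $h$-vector of the resulting matroid is a pure $O$-sequence.*

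Theorems B and C place no bound on the rank, the corank or the type. By Theorem C, every matroid has a series extension, and every graph has a subdivision, that satisfies the conjecture. The general conjecture is not settled here.

Theorem A follows from Theorem B (Section 3), constructions in rank three (Section 4) and a structural reduction (Section 5). Theorem C is proved in Section 6. Matroid terminology follows [Ox].

## 2. Weighted matroids and models

As in [CV], we work with the dual matroid. Let $N$ be a matroid of rank $d$ on $E$, with weights $a_e\in\mathbb N=\{0,1,\dots\}$. Write $a(S)=\sum_{e\in S}a_e$ and $[m]=(1-t^m)/(1-t)$. Define

$$h_N(t)=(1-t)^{-d}\sum_{A\text{ spanning}}t^{a(E\setminus A)}\prod_{e\in A}(1-t^{a_e}).\tag{1}$$

If all weights are $1$, this is the $h$-polynomial of the independence complex of $N^*$.

By (1), $h_N$ is multiplicative on direct sums. It is unchanged if we delete a loop, delete a non-coloop of weight zero, or replace a parallel class by one element carrying its total weight. So the $h$-polynomial of $M$ is $h_N$, where $N$ is the simplification of $M^*$, weighted by class sizes. This $N$ has rank $d$ and $p$ points.

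If $e$ is a non-loop with parallel class $P$, then (1) gives

$$h_N=[a(P)]\,h_{N/e}+t^{a(P)}h_{N\setminus P},\tag{2}$$

where the last term is omitted if $N\setminus P$ has rank less than $d$.

All intervals below are intervals of integers. For $v\in\mathbb N^d$, put $\operatorname{Box}(v)=\prod_i[0,v_i)$ and $|v|=\sum_i v_i$.

**Definition.** A *model* of $N$ is a union $\Gamma\subseteq\mathbb N^d$ of boxes $\operatorname{Box}(v)$, each with $|v|$ equal to the total weight of the non-loops, such that $\sum_{u\in\Gamma}t^{|u|}=h_N(t)$.

A model is a pure order ideal, so it shows that the coefficients of $h_N$ form a pure $O$-sequence. A product of models is a model of the direct sum.

Let $\pi$ be the projection that forgets the first coordinate. The following is [CKV, Lemma 2.1] in our notation.

**Lemma 2.1 (stacking).** *In (2), let $\Gamma_0$ be a model of $N/e$. Let $\Gamma_1$ be a model of $N\setminus P$, or empty if the rank drops. If $\pi\Gamma_1\subseteq\Gamma_0$, then*

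$$\Gamma=\big([0,a(P))\times\Gamma_0\big)\cup\big((a(P),0,\dots,0)+\Gamma_1\big)$$

*is a model of $N$, and $\pi\Gamma\subseteq\Gamma_0$.*

*Proof.* The generating function is (2). By the containment hypothesis, $\Gamma$ is the union of the boxes of $\Gamma_0$ multiplied by $[0,a(P))$ and the nonempty boxes of $\Gamma_1$ with first side lengthened by $a(P)$. These boxes have the required side sum. ∎

### Staircases

Let $N$ be loopless of rank two and total weight $n$. List its parallel classes in any order as a word $(G_1|\cdots|G_m)$, allowing empty blocks. The *cuts* of the word are the numbers $a(G_1\cup\dots\cup G_k)$ for $0\le k\le m$. Its *staircase* is the union of $\operatorname{Box}(s,n-s)$ over all cuts $s$. By Lemma 2.1 this is a model of $N$. It is the construction of [CV].

Comparing boxes gives the following rule.

> **Cut rule.** A staircase of total weight $n-w$ lies in a staircase of total weight $n$ if, for every cut $s'$ of the former, the latter has a cut $s$ with $0\le s-s'\le w$.

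We call $s-s'$ the *offset*. The first and last cuts always satisfy the rule.

### Gluing along a basis

Let $N$ be loopless, let $X$ be a basis, and put $B=E\setminus X$. Call $S\subseteq X$ *admissible* if it is independent in $N^*$. For admissible $S$, the matroid

$$N_S=(N/(X\setminus S))|B$$

has rank $|S|$. Grouping the terms of (1) by $S=X\setminus A$ gives

$$h_N=\sum_{S\text{ admissible}}t^{a(S)}h_{N_S}\prod_{x\in X\setminus S}[a_x].\tag{3}$$

This is a weighted form of the decomposition used by Klee and Samper [KS]. See [Oh2] for a related approach.

**Lemma 2.2 (gluing).** *For each admissible $S$, let $V_S\subseteq\mathbb N^S$ be the set of side vectors of the boxes in a model $\Gamma_S$ of $N_S$. Suppose that:*

- **(G1)** *for $x\in S$, the restriction to $S-x$ of each vector of $V_S$ is at most some vector of $V_{S-x}$;*
- **(G2)** *if $N_S$ has a loop, each vector of $V_S$ is at most the restriction of a vector of $V_{S'}$, for some admissible $S'\supsetneq S$.*

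*Extend all vectors by zero, and put $a_X=(a_x)_{x\in X}$. Then $\Gamma=\bigcup_S\bigcup_{v\in V_S}\operatorname{Box}(a_X+v)$ is a model of $N$.*

*Proof.* For $u\in\mathbb N^X$, let $T=\{x:u_x\ge a_x\}$. By (G1), $u\in\Gamma$ if and only if $T$ is admissible and $(u-a_X)|_T\in\Gamma_T$. Hence the generating function of $\Gamma$ is (3).

By (G2), the boxes for which $N_S$ has a loop are redundant. All other boxes have side sum $a(X)+a(B)$. ∎

## 3. Proof of Theorem B

We show that every loopless weighted matroid $N$ of corank at most three has a model. By adding free elements of weight zero and splitting off coloops, we may assume that $N^*$ has rank three and has no loops or coloops.

In this section, independence and closure refer to $N^*$. Fix a basis $B=\{1,2,3\}$ of $N^*$, labelled so that its weights are

$$\alpha=a_1\ \le\ \beta=a_2\ \le\ \gamma=a_3 .$$

Put $X=E\setminus B$. The *support* $\sigma(x)$ of $x\in X$ is the smallest subset of $B$ spanning $x$. We write supports as $1$, $12$, $123$ and so on. Supports are nonempty, and each element of $B$ lies in some support.

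We have $N_S=((N^*/S)|B)^*$. The non-loops of $N_S$ form the set $\sigma(S)=\bigcup_{x\in S}\sigma(x)$.

Define two linear orders on $X$ by listing supports as follows, breaking ties in the same way in both:

$$\prec\ :\quad 1,\ 12,\ 123,\ 13,\ 2,\ 23,\ 3;$$
$$<\ :\quad 1,\ 12,\ 2,\ 123,\ 23,\ 13,\ 3.$$

Call an independent pair $S\subseteq X$ *good* if $S+1$ is a basis, and *bad* otherwise. We use two observations.

**(a)** In a good pair $u<v$, neither element has support $1$. Also $\sigma(u)\ne3$, since otherwise $u,v$ would be parallel. Finally $3\in\sigma(v)$, since otherwise both would lie in $\operatorname{cl}\{1,2\}$.

**(b)** If $u<x$ and $x\prec u$, then $(\sigma(u),\sigma(x))$ is $(2,123)$, $(2,13)$ or $(23,13)$. In each case $\{u,x\}$ is good.

### The vectors

The set $V_\emptyset$ consists of the empty vector, and $V_{\{x\}}=\{a(\sigma(x))\}$.

Let $S=\{x\prec y\}$ be a bad pair. Then $1$ is a coloop of $N_S$. Moreover $\sigma(y)\ne1$, so $x\in\operatorname{cl}\{1,y\}$. Thus $N_S$ has a model with the single vector

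$$\big(\alpha,\ a(\sigma(y)-1)\big),$$

written in coordinates $(x,y)$.

Let $S=\{u<v\}$ be a good pair. We use the following vectors, in coordinates $(u,v)$.

| Bases among $S+2$, $S+3$ | Staircase of $N_S$ | $V_S$ |
|---|---|---|
| neither | $(2\mid3)$ | $(\beta,\gamma)$ |
| only $S+2$ | $(12\mid3)$ | $(\alpha+\beta,\gamma)$ |
| only $S+3$ | $(2\mid13)$ | $(\beta,\alpha+\gamma)$ |
| both, $\sigma(v)=23$ | $(1\mid2\mid3)$ | $(\alpha,\beta+\gamma),\ (\alpha+\beta,\gamma)$ |
| both, $\sigma(u)=23$ | $(2\mid3\mid1)$ | $(\beta,\alpha+\gamma),\ (\beta+\gamma,\alpha)$ |
| both, otherwise | $(2\mid1\mid3)$ | $(\beta,\alpha+\gamma),\ (\alpha+\beta,\gamma)$ |

Two elements of support $23$ fall under the first row, so the rows are disjoint. Every row contains a vector that is at least $(\beta,\gamma)$.

Finally, let $S$ be an independent triple. Then $N_S$ consists of three coloops. By augmentation, $S$ contains a good pair. The *leader* of $S$ is the $\prec$-first element $x$ for which $S-x$ is good. Write $S-x=\{u<v\}$. We take the single vector with entries $\alpha,\beta,\gamma$ at $x,u,v$ respectively.

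### Verification of (G1)

This is clear for singletons and bad pairs.

For a good pair, (a) gives $a(\sigma(u))\ge\beta$ and $a(\sigma(v))\ge\gamma$. If $S+2$ is a basis, then $\sigma(u)\ne2$, so $|\sigma(u)|\ge2$ and $a(\sigma(u))\ge\alpha+\beta$. If $S+3$ is a basis, then $\sigma(v)\ne3$, so $a(\sigma(v))\ge\alpha+\gamma$. The entry $\beta+\gamma$ occurs only at elements of support $23$. This covers the table.

Consider a triple with leader $x$ and other elements $u<v$. Its restriction to $\{u,v\}$ is $(\beta,\gamma)$, which is dominated. It remains to consider $\{x,y\}$ for $y\in\{u,v\}$.

*Suppose $\{x,y\}$ is bad.* We claim that $x\prec y$. If $\sigma(x)=1$, this follows from (a). Otherwise $\operatorname{cl}\{x,1\}=\operatorname{cl}\{x,y\}$, so $S-y$ is good, and $x\prec y$ by the choice of leader. Now (a) gives $a(\sigma(u)-1)\ge\beta$ and $a(\sigma(v)-1)\ge\gamma$, so the restriction is dominated.

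*Suppose $\{x,y\}$ is good.* A vector that is at least $(\beta,\gamma)$ dominates the restriction unless $y=v$ and $v<x$. Assume we are in this case. Then $S-u$ is good, so $x\prec u$. By (b), $\{u,x\}=S-v$ is good, so $x\prec v$ as well. Since $3\in\sigma(v)$, (b) gives $\sigma(v)=23$ and $\sigma(x)=13$. So the pair $v<x$ belongs to the fifth row, and $(\beta+\gamma,\alpha)$ dominates $(\gamma,\alpha)$.

### Verification of (G2)

The empty set is immediate. For $S=\{x\}$ with $\sigma(x)\ne B$, we find $z$ such that a vector of $V_{\{x,z\}}$ has entry at least $a(\sigma(x))$ at $x$.

- If $|\sigma(x)|=1$, take any $z$ with a different support. For support $1$ there is nothing to check. An element of support $3$ is later than $z$ in both orders and receives $\gamma$. An element of support $2$ receives $\beta$ if the pair is good. If the pair is bad, then $\sigma(z)$ is $1$ or $12$, so $z\prec x$ and $x$ again receives $\beta$.
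- If $\sigma(x)=12$, take $z$ with $3\in\sigma(z)$. The pair is good, $x<z$, and $\{x,z,2\}$ is a basis. The vector $(\alpha+\beta,\gamma)$ occurs.
- If $\sigma(x)=13$, take $z$ with $2\in\sigma(z)$. The pair is good, $z<x$, and $\{x,z,3\}$ is a basis. The vector $(\beta,\alpha+\gamma)$ occurs.
- If $\sigma(x)=23$, take $z$ with $1\in\sigma(z)$. Then $z\prec x$, and the pair is either bad or in the fourth or fifth row. In each case $x$ receives $\beta+\gamma$ in some vector.

Now let $S$ be a pair with $|\sigma(S)|=2$. Choose $z$ whose support contains the missing element of $B$.

If $\sigma(S)=23$, then $S$ is good and $z$ is the leader of $S+z$. The restriction to $S$ is $(\beta,\gamma)$, as required.

Otherwise $S=\{x\prec y\}$ is bad and $\{y,z\}$ is good, so $x$ is the leader. If $\sigma(S)=12$, then $y<z$ and the restriction is $(\alpha,\beta)$. If $\sigma(S)=13$, then $z<y$ and the restriction is $(\alpha,\gamma)$. In both cases this is the vector of $V_S$.

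Lemma 2.2 now proves Theorem B. ∎

## 4. Models in rank three

In this section $N$ is simple of rank three, with arbitrary weights. A line is *long* if it has at least three points. We may add a point of weight zero freely, freely on a line, or at the intersection of two disjoint lines. A model of the extension is then a model of $N$.

Let $e_1,\dots,e_m$ list the complement of a line. The *layer* of $e_i$ is the rank-two matroid $(N\setminus\{e_1,\dots,e_{i-1}\})/e_i$. Its blocks are the remaining lines through $e_i$, with $e_i$ removed. If the layers have staircases $\Sigma_1\supseteq\dots\supseteq\Sigma_m$, then Lemma 2.1 gives the model

$$\Gamma=\bigcup_i\,[0,a_{e_1}+\dots+a_{e_i})\times\Sigma_i,\qquad \pi\Gamma\subseteq\Sigma_1.\tag{4}$$

In a word, $\dot R$ denotes the elements of $R$ as singleton blocks, in a fixed order.

**Lemma 4.1.** *If $N$ is a union of two lines, it has models $\Gamma_a$ for all weightings $a$, with $\Gamma_a\subseteq\Gamma_b$ whenever $a\le b$.*

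*Proof.* Let the lines be $L,L'$. List $L\setminus L'$ as $e_1,\dots,e_m$, and put $R=L'\setminus L$. For layer $i$ use the word $(L\setminus\{e_1,\dots,e_i\}\mid\dot R)$. The cut rule holds between layers $i$ and $i+1$, with offset $a_{e_{i+1}}$.

Every side of every box in (4) is the weight of a set chosen independently of $a$. This gives monotonicity. ∎

**Lemma 4.2.** *Suppose $E-o=L\cup L'$ for two lines not containing $o$, and $o$ is on at most three long lines. Then $N$ has a model.*

*Proof.* Each long line through $o$ has one point in $L\setminus L'$ and one in $L'\setminus L$. Adding points of weight zero, assume there are exactly three such lines. Call them $oxx'$, $oyy'$, $ozz'$, with $x,y,z\in L$. By symmetry, assume $x$ is a heaviest of the six points other than $o$. The other two lines may be labelled in either order.

Put $R=L\setminus\{x,y,z\}$ and $R'=L'\setminus(L\cup\{x',y',z'\})$. For the layers of $o$ and then $x$, use

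$$(\dot R'\mid xx'\mid yy'\mid\dot R\mid zz'),\qquad(\dot R'\mid x'\mid y'\mid L-x\mid z').$$

Cuts within $\dot R'$ have offset $0$. Match the cuts after $x'$ and after $y'$ with the cut after $xx'$. Their offsets are $a_x$ and $a_x-a_{y'}$. Match the cut after $L-x$ with the cut before $zz'$. Its offset is $a_x-a_z$. So the cut rule holds.

Now remove the other points of $L\setminus L'$ one at a time, keeping the second word and shrinking its block $L-x$. At each step the offsets are zero or the weight of the removed point. Apply (4). ∎

**Proposition 4.3.** *If some line $L$ misses at most four points, then $N$ has a model.*

*Proof.* Adding free points of weight zero, assume that exactly four points lie off $L$. If all four are collinear, use Lemma 4.1. If exactly three are collinear, use Lemma 4.2. So assume that no three are collinear.

Adding points of weight zero to $L$, assume that the line through any two of the four points, say $i$ and $j$, meets $L$ in a point $\lambda_{ij}$. Two of these six points can coincide only if their index pairs are complementary.

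*Case 1: some two complementary pairs give different points.* Let $w$ be a heaviest point off $L$. Label the other three so that $\lambda_{zw}\ne\lambda_{xy}$ and $a_x\ge a_y$. Order $L$ so that

$$\lambda_{zw}<\lambda_{wx}\le\lambda_{zy}<\lambda_{xy}<\lambda_{wy}\le\lambda_{zx}.$$

Take the layers in the order $z,w,x,y$. Each layer has one block for each point of $L$, and we order its blocks accordingly. Match the cuts that correspond to the same initial segment of $L$. The possible offsets are:

- between layers $z$ and $w$: $\ 0,\ a_w,\ a_w-a_x,\ a_w-a_x+a_y$;
- between layers $w$ and $x$: $\ 0,\ a_x,\ a_x-a_y$;
- between layers $x$ and $y$: $\ 0,\ a_y$.

Since $a_w\ge a_x\ge a_y$, the cut rule holds each time.

*Case 2: all three coincidences occur.* The four points and the three points $\lambda_{ij}$ form a Fano plane $F$. We first construct a model of $F$.

Relabel as follows. Let $w$ be a lightest point of $F$. Four lines of $F$ avoid $w$; choose one, $\{i,j,k\}$, different from $L\cap F$. The remaining points $x,y,z$ form a basis. They can be labelled so that the other six lines are

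$$yzi,\quad xzj,\quad xyk,\quad xwi,\quad ywj,\quad zwk.$$

Apply Lemma 2.2 to $F$ with $X=\{x,y,z\}$. In the next display, each of $i,j,k,w$ stands for its weight.

$$V_x=\{j+k+w\},\qquad V_y=\{i+k+w\},\qquad V_z=\{i+j+w\},$$
$$\begin{aligned}
V_{xy}&=\{(j,\ k+w+i),\ (j+k+w,\ i)\},\\
V_{xz}&=\{(k,\ j+w+i),\ (k+j+w,\ i)\},\\
V_{yz}&=\{(k,\ i+w+j),\ (k+i+w,\ j)\},\\
V_{xyz}&=\{(w,\ k,\ i+j),\ (w,\ k+i,\ j)\}.
\end{aligned}$$

The pairs use the staircases $(j|kw|i)$, $(k|jw|i)$ and $(k|iw|j)$. The triple uses the product model for the coloop $w$ and the line $ijk$.

Condition (G1) is immediate, except for the restrictions from $xyz$ to $xy$ and $xz$. These are dominated by the first vectors of $V_{xy}$ and $V_{xz}$, because $a_w\le a_j$ and $a_w\le a_k$. Condition (G2) holds because each singleton value occurs in a pair. So $F$ has a model.

The projections of this model along $x$, $y$ and $z$ lie, respectively, in the staircases

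$$(yk|iw|zj),\qquad(xk|jw|zi),\qquad(xj|kw|yi).$$

The line $L\cap F$ has two points outside $\{i,j,k\}$, so it contains some $q\in\{x,y,z\}$. Make $q$ the first coordinate, and let $W$ be the corresponding word above. One block of $W$ is $(L\cap F)-q$.

List $L\setminus F$ as $r_1,\dots,r_m$. Each of these points is on no long line other than $L$. For the layer of $r_\ell$, take $W$, replace that block by $L\setminus\{r_1,\dots,r_\ell\}$, and split the other two blocks into singletons. These staircases, followed by that of $W$, are nested: each offset is zero or the weight of the next point in the list $r_1,\dots,r_m,q$. Lemma 2.1 therefore extends the model of $F$ to a model of $N$. ∎

**Proposition 4.4.** *If $N$ has eight points and eight three-point lines, then $N$ has a model.*

*Proof.* A point lies on at most three of these lines, so by counting it lies on exactly three. Let $v$ be a heaviest point, and let $u$ be the unique point not on a long line with $v$.

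Each of the other six points lies on one long line through $u$, one through $v$, and one of the remaining two long lines. Those two lines therefore partition the six points. Hence Lemma 4.2 applies to $N\setminus u$ with $o=v$.

Its proof gives a model of $N\setminus u$ whose projection lies in a staircase $(g_1|g_2|g_3)$, where the $g_i$ are the pairs collinear with $v$. Any prescribed pair can be placed last. Indeed, the last two pairs in that proof may be interchanged, and reversing the word just interchanges two coordinates. So assume that $g_3$ contains a lightest of the six points.

The lines through $u$ give another partition of the six points into pairs, sharing no pair with the first. Let $G_3$ be its pair containing the other point of $g_3$. Let $G_1\ne G_3$ be a pair meeting $g_1$, and let $G_2$ be the remaining pair. Then

$$0\le a(G_3)-a(g_3)\le a_v,\qquad |a(G_1)-a(g_1)|\le a_v.$$

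For $N/u$ use the word $(G_1|v|G_2|G_3)$. Match the cut before $g_3$ with the cut before $G_3$. The offset is $a_v-a(G_3)+a(g_3)$. Match the cut after $g_1$ with the cut after $G_1$ if $a(G_1)\ge a(g_1)$, and with the cut after $v$ otherwise. All offsets lie between $0$ and $a_v$, so Lemma 2.1 applies. ∎

## 5. Proof of Theorem A

For a loopless matroid $N$ of rank $d$, put

$$\tau(N)=T_N(1,0)=\sum_{A\text{ spanning}}(-1)^{|A|-d}.$$

By (1), this is the leading coefficient of $h_N$ when the weights are positive.

We use standard properties of this Tutte evaluation. It is a positive integer, is unchanged by simplification, and is multiplicative on direct sums. If $N$ is simple and $e$ is not a coloop, then $\tau(N)=\tau(N\setminus e)+\tau(N/e)$. In particular, restriction to a spanning set does not increase $\tau$.

Let $N$ be simple, and let $H$ be a hyperplane with complement $e_1,\dots,e_m$. Iterating deletion–contraction gives

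$$\tau(N)=\sum_{i=1}^m\tau(Q_i)\ge m\,\tau(H),\qquad Q_i=\big(N|(H\cup\{e_1,\dots,e_i\})\big)/e_i,\tag{5}$$

because each $Q_i$ has $H$ as a spanning restriction.

For a simple rank-three matroid on $p$ points, we have

$$\tau=\binom{p-1}{2}-\sum_{\text{lines }L}\binom{|L|-1}{2}.\tag{6}$$

By (5), a line with $k$ points also gives

$$\tau\ge(k-1)(p-k).\tag{7}$$

### Rank three

**Lemma 5.1.** *A simple weighted matroid of rank three with $\tau\le13$ has a model.*

*Proof.* By Proposition 4.3, assume that every line misses at least five points. By (7), every line then has at most three points. Also $p\ge7$.

If $p=7$, there are no long lines, so $\tau=15$. If $p\ge9$, there are at most $p(p-1)/6$ long lines, and (6) gives $\tau\ge(p-1)(p-3)/3\ge16$.

So $p=8$ and $\tau=21-b$, where $b\le8$ is the number of long lines. Hence $b=8$, and Proposition 4.4 applies. ∎

### Rank four

A *near-pencil* is a simple rank-three matroid consisting of a line and one further point. Any other simple rank-three matroid on $p$ points has $\tau\ge2(p-3)$. This follows from (7) if it has a long line, and from (6) otherwise.

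Together with (6), this gives the following facts about a simple rank-three matroid $H$ that is not a near-pencil.

- **(F1)** If $|H|\ge5$ and $\tau(H)\le4$, then $H$ consists of two intersecting three-point lines, and $\tau(H)=4$.
- **(F2)** If $|H|\ge6$ and $\tau(H)\le6$, then $|H|=\tau(H)=6$. Either $H$ is the union of a four-point line and a three-point line, or it has four three-point lines and is $M(K_4)$.
- **(F3)** In both situations, adding a new point in rank three increases $\tau$ by at least two.

To see (F3), note that the increase is one less than the number of lines through the new point. If it were one, $H$ would be a disjoint union of two lines, of sizes $k,l\ge2$. Then $\tau(H)=kl-1$, which is $5$ for five points and at least $7$ for six.

**Lemma 5.2.** *Let $N$ be simple and connected, of rank four, with at least eight points and $\tau(N)\le13$. Then some plane misses exactly two points.*

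*Proof.* Suppose not. Since there are no coloops, every plane misses at least three points. By (5), every plane has $\tau\le4$.

First suppose that a line $L$ has at least four points. By (F1), each plane containing $L$ has just one further point. The points off $L$ are not collinear, since $N$ is connected. Choose non-collinear points $q,e_1,e_2$ off $L$, and apply (5) to $H=L+q$.

We have $\tau(Q_1)\ge3$. For each $i\in\{2,3\}$, there is $j<i$ such that $q,e_i,e_j$ are not collinear. Then $q$ and $e_j$ are distinct points off the line $L$ in $Q_i$, so $\tau(Q_i)\ge6$ by (7). Thus $\tau(N)\ge15$, a contradiction.

So all lines have at most three points. By (F1), all planes have at most five.

Suppose a plane $H$ has five points. Then $\tau(H)=4$, and (5) forces $m=3$ and $\tau(Q_i)\le5$ for each $i$. By (F3), no $Q_i$ has a new point. Hence every line $e_ie_j$ contains a point of $H$. If $e_1,e_2,e_3$ are collinear, their line has at least four points. Otherwise their plane has at least six points. Both are impossible.

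So all planes have at most four points. Restrict to eight points, and let $b$ be the number of four-point planes in the restriction. Each contains at least three independent triples, so $3b\le\binom83=56$. Every set of five points spans, so

$$\tau(N)\ge(70-b)-56+28-8+1=35-b\ge17,$$

a contradiction. ∎

**Lemma 5.3.** *For $N$ as in Lemma 5.2, with positive weights, the coefficients of $h_N$ form a pure $O$-sequence.*

*Proof.* Let $H$ be a plane with complement $\{e,f\}$. By (5),

$$13\ge\tau(H)+\tau(N/f)\ge2\tau(H).$$

If $H$ is a near-pencil, the simplification of $N/f$ is a union of two lines. Otherwise (F2) gives $\tau(H)=6$, so $\tau(N/f)\le7$. By (F3), the simplification of $N/f$ is then $H$. So in all cases it is a union of two lines or is $M(K_4)$.

Suppose it is a union of two lines. Apply Lemma 4.1 with the given weights, and again with $a_e$ replaced by zero. This gives a model $\Gamma_0$ of $N/f$ containing a model $\Gamma'$ of $H$. The matroid $N\setminus f$ is $H$ with the coloop $e$ added, so it has the model $[0,a_e)\times\Gamma'$. Lemma 2.1 now gives a model of $N$.

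Suppose it is $M(K_4)$. Then $N/f$ is graphic. Since $\{e,f\}$ is a cocircuit, $N$ is a series extension of $N/f$ and is also graphic. Replacing each edge by as many parallel edges as its weight shows that $h_N$ is the $h$-polynomial of a cographic matroid. Merino [Me] proved that the $h$-vector of every cographic matroid is a pure $O$-sequence. ∎

### Higher rank

The following bound is a consequence of Brylawski's inequalities [Br]. We include a proof.

**Lemma 5.4.** *A simple connected matroid $N$ of rank $d\ge2$ and corank $c$ satisfies $\tau(N)\ge(d-2)c+2$.*

*Proof.* We have $c\ge1$. If $d=2$, then $\tau=c+1$. Note that this formula, and the asserted bound for $d\ge3$, both imply $\tau\ge d+c-1$. Let $d\ge3$, and induct on the number of points.

Suppose some $N/e$ is disconnected. Then $N$ is a parallel connection of two smaller simple connected matroids [Ox, §7.1], and $\tau(N)$ is the product $\tau_1\tau_2$ of their values [Sw, §3]. Write their ranks as $k_i+2$ and their coranks as $c_i\ge1$. Then $d-2=k_1+k_2+1$ and $c=c_1+c_2$. By induction,

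$$\begin{aligned}\tau_1\tau_2&=(\tau_1-1)(\tau_2-1)+\tau_1+\tau_2-1\\&\ge(k_1+c_1)(k_2+c_2)+k_1c_1+k_2c_2+3\\&\ge(k_1+k_2)c+c_1c_2+3\ \ge\ (d-2)c+2.\end{aligned}$$

Now assume that every $N/e$ is connected. By induction, $\tau(N/e)\ge d-1$. If some $N\setminus e$ is connected, then $\tau(N)\ge(d-2)(c-1)+2+(d-1)$, which suffices.

Otherwise $N$ has no triangle. Indeed, suppose $\{e,f,g\}$ is one, and take a separation $(U,V)$ of $N\setminus e$. Since $N$ is connected, $f$ and $g$ lie on opposite sides. We may assume $f\in U$ and $|U|\ge2$. Then $(U-f,V+e)$ separates $N/f$, a contradiction.

Thus $N/e$ is simple, and $\tau(N/e)\ge(d-3)c+2$. By induction, each component of $N\setminus e$ has $\tau$ at least its corank plus one. These coranks sum to $c-1$, so $\tau(N\setminus e)\ge c$. Adding the two bounds finishes the proof. ∎

**Proof of Theorem A.** Let $N$ be the weighted simplification of $M^*$, so that $\tau(N)=h_r\le13$. Each component also has $\tau\le13$. A product of pure order ideals is pure, so we may assume that $N$ is connected.

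If $N$ has rank at most two, it has a model by Section 2. Rank three is Lemma 5.1. If $N$ has corank at most three, use Section 3.

In the remaining cases, both the rank and the corank of $N$ are at least four. Rank four is Lemma 5.3. In rank at least five, Lemma 5.4 gives $\tau(N)\ge3\cdot4+2=14$, which is excluded. ∎

## 6. Proof of Theorem C

Fix the weights of Theorem C and put $s(e)=a_1+\dots+a_e$. Then

$$s(f)\le a_e\quad\text{whenever }f<e.\tag{8}$$

It suffices to construct a model $\Gamma(N)$ for every matroid $N$ on a subset of $\{1,\dots,p\}$. Our model will depend only on $N$ with its loops deleted.

Let $b_1>\dots>b_d$ be the greedy basis of $N$. Thus $b_j$ is the largest element outside $F_{j-1}$, where $F_j=\operatorname{cl}\{b_1,\dots,b_j\}$. We induct on the number of non-loops, and prove at the same time that

$$\prod_{i\le j}[0,a_{b_i})\times\Gamma(N/F_j)\ \subseteq\ \Gamma(N)\ \subseteq\ \prod_{i\le j}[0,s(b_i))\times\Gamma(N/F_j)\tag{9}$$

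for $1\le j\le d$. In rank zero the model is a single point.

Let $e=b_1$, with parallel class $P$. We define $\Gamma(N)$ by stacking $\Gamma(N/e)$ and $\Gamma(N\setminus P)$ as in Lemma 2.1. Its hypothesis needs checking only when $N\setminus P$ has rank $d$.

Let $c_1>\dots>c_d$ be the greedy basis of $N\setminus P$. Choose $k$ minimal such that $e$ lies in $F=\operatorname{cl}_N\{c_1,\dots,c_k\}$. Since $c_1\notin P$, we have $k\ge2$.

By minimality, $c_1,\dots,c_{k-1}$ remain independent in $N/e$. Every element of $N\setminus P$ larger than $c_i$ is spanned by $c_1,\dots,c_{i-1}$. So the greedy basis of $N/e$ begins with $c_1,\dots,c_{k-1}$. By exchange, $F=\operatorname{cl}_N\{e,c_1,\dots,c_{k-1}\}$.

Apply (9) to $N\setminus P$, then (8), then (9) to $N/e$:

$$\begin{aligned}\pi\Gamma(N\setminus P)&\subseteq\prod_{i=2}^{k}[0,s(c_i))\times\Gamma(N/F)\\&\subseteq\prod_{i=1}^{k-1}[0,a_{c_i})\times\Gamma(N/F)\ \subseteq\ \Gamma(N/e).\end{aligned}$$

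Hence $\Gamma(N)$ is a model.

For $j=1$, the inclusions (9) follow from Lemma 2.1 and the fact that the non-loops have total weight at most $s(b_1)$. For $j>1$, combine this with (9) for $N/e$, whose greedy basis is $b_2,\dots,b_d$. This completes the induction. ∎

## References

[Br] T. Brylawski, *Connected matroids with the smallest Whitney numbers*, Discrete Math. 18 (1977), 243–252.

[CKV] A. Constantinescu, T. Kahle, M. Varbaro, *Generic and special constructions of pure O-sequences*, arXiv:1212.3426.

[CV] A. Constantinescu, M. Varbaro, *h-vectors of matroid complexes*, arXiv:1212.3226.

[DKK] J. De Loera, Y. Kemper, S. Klee, *h-vectors of small matroid complexes*, Electron. J. Combin. 19(1) (2012), P14.

[HSZ] H. T. Hà, E. Stokes, F. Zanello, *Pure O-sequences and matroid h-vectors*, Ann. Comb. 17 (2013), 495–508.

[KS] S. Klee, J. A. Samper, *Lexicographic shellability, matroids and pure order ideals*, arXiv:1406.1951.

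[Me] C. Merino, *The chip firing game and matroid complexes*, Discrete Math. Theor. Comput. Sci. Proc. AA (2001), 245–255.

[MNRV] C. Merino, S. D. Noble, M. Ramírez-Ibañez, R. Villarroel, *On the structure of the h-vector of a paving matroid*, arXiv:1008.2031.

[Oh1] S. Oh, *Generalized permutohedra, h-vectors of cotransversal matroids and pure O-sequences*, Electron. J. Combin. 20(3) (2013).

[Oh2] S. Oh, *Relaxed coparking functions and Stanley's conjecture for matroid h-vectors*, arXiv:2609.17446.

[Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[St] R. P. Stanley, *Cohen–Macaulay complexes*, in Higher Combinatorics, Reidel, 1977, 51–62.

[Sw] E. Swartz, *Lower bounds for h-vectors of k-CM, independence and broken circuit complexes*, arXiv:math/0408343.
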